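\documentclass[abstract=true, DIV=14]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Process}{\textup{\textsc{Process}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal queries, time, and adaptivity for finding a saddlepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{strict saddlepoint} of an $n\times n$ matrix is an entry that is larger than the rest of its row and smaller than the rest of its column. Dallant recently showed how to find it deterministically in $O(n)$ time. His algorithm is sequential, and it queries a large, unspecified multiple of $n$ entries. An algorithm from 1991 needs only about $4n$ queries, but takes $\Theta(n\log n)$ time.

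Here we determine the trade-off between the two resources. Deterministic algorithms need $4n-O(\log n)$ queries, and for every $0\le r<n$ the optimal running time with $4n+r$ queries is $\Theta(n\log\frac{2n}{r+1})$. Thus linear time is possible with $(4+\varepsilon)n$ queries for every fixed $\varepsilon>0$, and impossible with $(4+o(1))n$ queries. We also give a deterministic parallel algorithm with $O(n)$ work and $O(\log n)$ rounds of queries, and show that this number of rounds is optimal.

Both algorithms solve the more general pseudo-saddlepoint problem. In particular, they compute the value of a \emph{non-strict} saddlepoint in $O(n)$ time, improving on the previous bound of $O(n\log^* n)$. They use ordinary median selection in place of heap selection.
\end{abstract}

\section{Introduction}

An entry of a matrix $A$ is a \emph{saddlepoint} if nothing in its row is larger and nothing in its column is smaller. It is \emph{strict} if, moreover, its value occurs nowhere else in that row or column. Saddlepoints are the pure equilibria of the zero-sum game with payoff matrix $A$, and their common value is the value of the game.

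Locating a non-strict saddlepoint of an $n\times n$ matrix takes $\Omega(n^2)$ queries, even with randomization \cite{LTT,DallantEtAlRand}. For strict saddlepoints, Llewellyn, Tovey, and Trick \cite{LTT} achieved $O(n^{\log_2 3})$ time. Bienstock et al.\ \cite{BienstockEtAl} and Byrne and Vaserstein \cite{ByrneVaserstein} improved this to $O(n\log n)$. Dallant, Haagensen, Jacob, Kozma, and Wild then obtained $O(n\log^* n)$ time deterministically \cite{DallantEtAlDet} and $O(n)$ time with randomization \cite{DallantEtAlRand}. Finally, Dallant \cite{Dallant} obtained $O(n)$ time deterministically, using linear-time heap selection \cite{Frederickson,KaplanEtAl}.

The algorithm of \cite{DallantEtAlDet} does more than the later ones. It finds a \emph{pseudo-saddlepoint}: an entry $v$ such that every row has an entry at least $v$ and every column has an entry at most $v$. Such an entry always exists, and if $A$ has a saddlepoint, strict or not, then $v$ is its value. The best bound stated so far for this problem is $O(n\log^* n)$.

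The oldest of the near-linear algorithms also retains an advantage. In the form given in \cite[\S~3]{DallantEtAlDet}, the algorithm of Bienstock et al.\ finds a pseudo-saddlepoint with only $2n-1$ queries, and hence a strict saddlepoint with $4n-3$. The faster algorithms all lose at least a constant factor here, which matters when payoffs are expensive to evaluate. We show that this loss can be made arbitrarily small.

\begin{theorem}\label{thm:main}
Given an $n\times n$ matrix $A$ and an integer $0\le r<n$, we can deterministically
\begin{enumerate}[(i)]
\item find a pseudo-saddlepoint of $A$ with at most $2n-1+r$ queries, and
\item find the strict saddlepoint of $A$, or determine that there is none, with at most $4n-3+r$ queries,
\end{enumerate}
in $O(n\log\frac{2n}{r+1})$ worst-case time.
\end{theorem}

Taking $r=\floor{\varepsilon n}$ gives the linear running time of \cite{Dallant} with only $(4+\varepsilon)n$ queries, and gives the value of a non-strict saddlepoint in linear time with $(2+\varepsilon)n$ queries. The leading constants and the dependence on $r$ are optimal.

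\begin{theorem}\label{thm:lower}
Every deterministic algorithm for the strict saddlepoint problem makes at least $4n-O(\log n)$ queries in the worst case. If it always makes at most $4n+r$ queries, where $0\le r<n$, then its worst-case running time is $\Omega(n\log\frac{2n}{r+1})$. Both statements hold for pseudo-saddlepoints with $2n$ in place of $4n$.
\end{theorem}

So the ``sorting barrier'' that was bypassed in \cite{DallantEtAlDet} does exist for algorithms that make at most $4n+n^{0.99}$ queries.

Our last result concerns parallelism. It was observed in \cite{DallantEtAlRand} that the randomized algorithm parallelizes, whereas the deterministic ones of \cite{BienstockEtAl,ByrneVaserstein,DallantEtAlDet} make long chains of adaptive queries. The staircase search in \cite{Dallant} is also such a chain. A \emph{round} is a set of queries that are all chosen before any of them is answered.

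\begin{theorem}\label{thm:parallel}
Both problems of Theorem~\ref{thm:main} can be solved deterministically with $O(n)$ work and $O(\log n)$ rounds, in $O(\log^3 n)$ time on a CREW PRAM. Every deterministic algorithm that solves either problem with $O(n)$ queries needs $\Omega(\log n)$ rounds.
\end{theorem}

The algorithm of Bienstock et al.\ can be viewed as repeatedly querying the intersection of two lines: the row whose largest known entry is smallest, and the column whose smallest known entry is largest. As in \cite{Dallant}, we regard the running maxima of a row as a sorted list that is generated on demand. However, we never delete rows or columns. We keep the process of Bienstock et al.\ and replace its priority queues by \emph{schedulers}, which may name a bounded number of wrong rows and columns. The schedulers use a stack of medians, reminiscent of incremental quicksort \cite{ParedesNavarro}. For the parallel algorithm we add multiplicative reweighting, in the spirit of Clarkson \cite{Clarkson}.

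After the preliminaries in \S~\ref{sec:prelim}, we construct the schedulers in \S~\ref{sec:schedule}. We give the sequential algorithm in \S~\ref{sec:seq}, the parallel algorithm in \S~\ref{sec:par}, and the lower bounds in \S~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is an $n\times n$ matrix with $n\ge2$, we write $[n]=\{1,\ldots,n\}$, and logarithms are binary unless a base is shown. A \emph{line} is a row or a column. As in the earlier work, algorithms are comparison-based: they may query an entry or compare two queried entries, each in constant time. We use that the $k$ smallest of $m$ items can be selected in $O(m)$ time \cite{BlumEtAl}, and in $O(\log m)$ time and $O(m)$ work on an EREW PRAM \cite{Han}.

\subsection{From pseudo-saddlepoints to strict saddlepoints}

If $A$ has a saddlepoint of value $s$ and a pseudo-saddlepoint of value $v$, then the row of the saddlepoint shows that $s\ge v$, and its column shows that $s\le v$. This observation from \cite{DallantEtAlDet}, with the tie-breaking used in \cite{DallantEtAlRand,Dallant}, gives the following reduction.

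\begin{lemma}\label{lem:reduction}
A pseudo-saddlepoint algorithm yields a strict saddlepoint algorithm with one more round, $O(n)$ more work, and at most $2n-1$ more queries. If the reported pseudo-saddlepoint is always a queried entry, then $2n-2$ more queries suffice.
\end{lemma}

\begin{proof}
Run the algorithm on the matrix of triples $(A_{i,j},i,j)$, compared lexicographically. A strict saddlepoint of $A$ remains a saddlepoint of this matrix. Since the triples are distinct, it is then the only pseudo-saddlepoint. It therefore suffices to check the reported entry against its row and column in $A$.
\end{proof}

\subsection{Keys and cuts}

At any moment, the \emph{key} $\ell_i$ of row $i$ is its largest queried entry, and the key $u_j$ of column $j$ is its smallest queried entry. Initially $\ell_i=-\infty$ and $u_j=+\infty$. Each finite key is stored together with a position where it occurs.

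A \emph{cut} divides the ordered set of values into \emph{low} and \emph{high} values, so that every low value is smaller than every high value, $-\infty$ is low, and $+\infty$ is high. With respect to a cut, row $i$ is \emph{live} if $\ell_i$ is low, and column $j$ is \emph{live} if $u_j$ is high. The other lines are \emph{dead}, and a dead line stays dead. Cuts appear only in the analysis.

\begin{lemma}\label{lem:cut}
\leavevmode
\begin{enumerate}[(i)]
\item For any cut, a query kills at most one line. A query in a live row and a live column kills exactly one of the two.
\item If $\min_i\ell_i\ge\max_j u_j$, then $\min_i\ell_i$ is a pseudo-saddlepoint. Otherwise, there is a cut for which some row and some column are live.
\end{enumerate}
\end{lemma}

\begin{proof}
A high answer makes its row dead and does not affect whether its column is live. A low answer does the opposite. This proves (i).

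For (ii), let $v=\min_i\ell_i$. If $v\ge\max_j u_j$, then all keys are finite, every row has an entry $\ell_i\ge v$, and every column has an entry $u_j\le v$. Otherwise, take the cut whose low values are those at most $v$.
\end{proof}

\section{Scheduling rows and columns}\label{sec:schedule}

A \emph{row scheduler} with batch size $b$ outputs $b$ rows whenever it is asked to. We call these $b$ outputs \emph{slots}. The caller queries one entry in the row of each slot and updates the keys before asking again. No other queries are made, so the key of a row changes only when the row is output. Given a cut, a slot is \emph{dead} if its row is dead when its batch is output. We want few dead slots for all cuts simultaneously. Column schedulers are obtained by reversing the order of the values, and everything below applies to them as well.

The main ingredient is the following recursive procedure. Its argument is a set $B$ of rows such that $|B|$ is a positive multiple of $b$ and no row outside $B$ has a smaller key than a row in $B$.

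\begin{quote}
$\Process(B)$:
\begin{enumerate}[1.]
\item Let $\mu$ be the largest key in $B$, and let $S=B$.
\item Output the rows of $B$, in batches of $b$.
\item Remove from $S$ every row whose current key is at least $\mu$. If $|S|<b$, return.
\item Let $B'$ consist of the $b\ceil{|S|/(2b)}$ rows of $S$ with smallest keys, breaking ties arbitrarily. Call $\Process(B')$, and then go to step 3.
\end{enumerate}
\end{quote}

Rows outside $B$ have keys at least $\mu$, and keys of rows never decrease. Hence after step 3, the set $S$ consists of \emph{all} rows of the matrix with key less than $\mu$. In step 4 we have $|S|/2\le|B'|\le|S|$, and $B'$ is a valid argument.

\begin{lemma}\label{lem:process}
Suppose a scheduler makes a sequence of top-level calls $\Process(B)$, each with $|B|\le K$, and is stopped after outputting $N$ slots.
\begin{enumerate}[(i)]
\item The calls take $O(N+K)$ time in total.
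\item For every cut such that at least $b$ rows are live at the end, at most $3K$ slots are dead.
\end{enumerate}
\end{lemma}

\begin{proof}
Steps 1 and 2 and the first execution of step 3 take $O(|B|)$ time. The selection in step 4 and the following execution of step 3 take $O(|S|)=O(|B'|)$ time, which we charge to the recursive call. Each call is thus charged time proportional to the size of its argument. Every call, except possibly the last one started, outputs its whole argument. This proves (i).

For (ii), note that a row of $B$ still has key at most $\mu$ when it is output in step 2. So only calls whose $\mu$ is high output dead slots. Such a call never returns, because at least $b$ rows have low keys throughout the execution, and these rows stay in its set $S$. Hence all dead slots come from calls that are on the recursion stack at the end.

It remains to bound the sizes of these calls. The row that had key $\mu$ is removed in step 3, so $|S|<|B|$. A call with $|B|=b$ therefore makes no recursive call. If $|B|=jb$ with $j\ge2$, then
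\[
|B'|\le b\ceil{j/2}\le\tfrac23|B|.
\]
The sizes on the stack thus sum to at most $3K$.
\end{proof}

To reduce the number of dead slots, we make $K$ small. The top-level sets come from a standard bucketed priority queue; see \cite{Dumitrescu} for a related structure.

\begin{lemma}\label{lem:scheduler}
For every integer $1\le p\le n$, there is a scheduler with batch size $1$ that outputs $N$ slots in $O((N+n)\log\frac{2n}{p})$ time. For every cut such that some row is live at the end, at most $6p$ slots are dead, and none is dead if $p=1$.
\end{lemma}

\begin{proof}
Order the rows by key, breaking ties by index. We partition them into \emph{buckets}, which are intervals of this order stored as unsorted lists. The buckets are kept in a balanced search tree, ordered by their largest elements. A row is inserted into the first bucket containing a larger row, or into the last bucket if there is no such bucket. If the tree is empty, a new bucket is created. A bucket that reaches size $2p$ is split at its median into two buckets of size $p$.

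The scheduler first inserts all rows. It then repeatedly removes the first bucket $B$, calls $\Process(B)$, and reinserts the rows of $B$ with their new keys. Only rows of $B$ are output during this call, so the keys in the tree do not change.

Every bucket has at least $p$ rows unless it is the only bucket, so there are at most $n/p$ buckets. A bucket receives at least $p$ insertions before it is split. Each insertion therefore takes $O(\log\frac{2n}{p})$ amortized time, and there are at most $n+N$ insertions. Lemma~\ref{lem:process} with $K=2p$ now gives the time bound and the bound of $6p$ dead slots. If $p=1$, every bucket is a single row and there are no recursive calls. Each output row then has the smallest key, so it is live.
\end{proof}

\section{The sequential algorithm}\label{sec:seq}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p=\max\{1,\floor{r/12}\}$, and start the scheduler of Lemma~\ref{lem:scheduler} once for the rows and once for the columns. Repeat the following step $2n-1+r$ times: obtain a row $i$ and a column $j$ from the schedulers, query $A_{i,j}$, and update $\ell_i$ and $u_j$. Then report $\min_i\ell_i$.

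Suppose that this is not a pseudo-saddlepoint. By Lemma~\ref{lem:cut}(ii), there is a cut for which some row and some column are live at the end. By the choice of $p$, the two schedulers together output at most $r$ dead slots. Each of the other steps, of which there are at least $2n-1$, kills a line by Lemma~\ref{lem:cut}(i). But at most $2n-2$ lines are dead, a contradiction.

Since $p\ge(r+1)/24$, the running time is $O(n\log\frac{2n}{r+1})$. This proves (i), and (ii) follows from Lemma~\ref{lem:reduction}.
\end{proof}

\section{The parallel algorithm}\label{sec:par}

We now use batches of size $b=\floor{n/\log n}$. Lemma~\ref{lem:process} gives no guarantee once fewer than $b$ rows are live, so we need a second scheduler for that situation. Both schedulers assign \emph{weights} to the rows.

\paragraph{The coarse scheduler.}
Repeatedly call $\Process$ on the $b\floor{n/b}$ rows with smallest keys. Every row has weight $1$ at all times.

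\paragraph{The fine scheduler.}
At the start, give weight $2$ to the $b$ rows with smallest keys, and ignore all other rows. To form a batch, consider these $b$ rows in order of increasing current key. Give each row as many slots as its weight, until $b$ slots have been given out; the last row served may receive fewer. Afterwards, increase the weight of each row that received $s$ slots by $\floor{s/2}$.

\medskip
For both schedulers, the initial weights sum to at most $2n$, a row never receives more slots in a batch than its weight, and its weight grows by at most half the number of slots it receives.

Given a cut, call the coarse scheduler \emph{suitable} if at least $b$ rows are live when it is stopped. Call the fine scheduler \emph{suitable} if fewer than $b$ rows are live when it is started, and at least one is live when it is stopped.

\begin{lemma}\label{lem:suitable}
A suitable scheduler outputs at most $3n$ dead slots.
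\end{lemma}

\begin{proof}
For the coarse scheduler, this is Lemma~\ref{lem:process}(ii). For the fine scheduler, all live rows are among the $b$ chosen rows. Fix a row $i$ that is live at the end, and consider a batch with a dead slot. Live rows precede dead rows in the order, so row $i$ receives as many slots as its weight $w$, and $2\le w<b$. Its new weight is $w+\floor{w/2}\ge4w/3$. Hence at most $\log_{4/3}b\le3\log n$ batches contain a dead slot, and $3b\log n\le3n$.
\end{proof}

A \emph{phase} starts a new row scheduler and a new column scheduler, using the current keys, and runs for $T=\ceil{20n/b}$ rounds. In each round we obtain one batch from each scheduler, pair the row slots with the column slots arbitrarily, query the $b$ resulting positions, and update the keys.

\begin{lemma}\label{lem:phase}
There is no cut for which both schedulers of a phase are suitable.
\end{lemma}

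\begin{proof}
Suppose there is one, and let $\Phi$ be the total weight of the live rows and columns. At the start of the phase $\Phi\le4n$, and at the end $\Phi>0$.

Consider a round in which $x$ of the $2b$ slots are dead, and let $y$ be the number of slots held by lines that die in this round. At least $b-x$ queries pair a live row with a live column, and after each such query one of its two lines is dead. Hence $y\ge b-x$. The lines that die had total weight at least $y$. The lines that remain live hold $2b-x-y\le b$ slots, so they gain at most $b/2$ weight. Thus $\Phi$ changes by at most
\[
-y+\frac b2\le x-\frac b2.
\]
By Lemma~\ref{lem:suitable}, the values of $x$ sum to at most $6n$. At the end of the phase we therefore have $\Phi\le4n+6n-Tb/2\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:parallel}]
Run four phases, with the following schedulers for (rows, columns):
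\[
(\text{coarse},\text{coarse}),\qquad(\text{fine},\text{coarse}),\qquad(\text{coarse},\text{fine}),\qquad(\text{fine},\text{fine}).
\]
Then report $\min_i\ell_i$. This takes $4T=O(\log n)$ rounds and $4Tb=O(n)$ queries.

\paragraph{Correctness.}
Suppose the answer is not a pseudo-saddlepoint. By Lemma~\ref{lem:cut}(ii), there is a cut for which some row and some column are live throughout. By Lemma~\ref{lem:phase}, after the first phase there are fewer than $b$ live rows or fewer than $b$ live columns. In the former case, the row scheduler of the second phase is suitable. Its column scheduler is therefore not suitable, so fewer than $b$ live columns remain after that phase. In the latter case, the third phase likewise leaves fewer than $b$ live rows. In both cases, both schedulers of the fourth phase are suitable, contradicting Lemma~\ref{lem:phase}.

\paragraph{Work and time.}
A coarse scheduler does $O(n)$ work in a phase. This follows from Lemma~\ref{lem:process}(i), since each top-level selection costs $O(n)$ and yields a set of at least $n/2$ rows. Every call to $\Process$ outputs a batch, so there are $O(T)$ calls. Hence there are $O(T)$ selections and array compactions, each taking $O(\log n)$ parallel time and linear work.

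The fine scheduler is initialized with one selection. To form a batch, it does not have to sort; it only has to find the row at which the cumulative weight reaches $b$. Select the median of the candidate rows, sum the weights on each side of it, and continue in the appropriate half. This takes $O(b)$ work and $O(\log^2 n)$ parallel time. Laying out the slots and updating keys and weights are prefix computations, taking $O(b)$ work and $O(\log n)$ time per round.

The totals are $O(n)$ work and $O(\log^3 n)$ time. Lemma~\ref{lem:reduction} extends the result to strict saddlepoints.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Fix a deterministic algorithm for the strict saddlepoint problem. We may assume that it never repeats a query. Our adversaries answer with pairwise distinct real numbers. A real number $t$ that is not an answer defines a cut, whose low values are those less than $t$. The \emph{cross} of a position is the set of $2n-1$ positions in its row or column.

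\begin{lemma}\label{lem:cross}
Suppose row $i$ and column $j$ are live for the cut $t$. Then the answers given so far extend to a matrix on which the algorithm queries the entire cross of $(i,j)$. In particular, the algorithm has not yet stopped.
\end{lemma}

\begin{proof}
Position $(i,j)$ has not been queried, since otherwise one of the two lines would be dead. Give it the value $t$, and complete row $i$ with low values and column $j$ with high values. Then $(i,j)$ is a strict saddlepoint. Any one entry of the cross can be changed so that it no longer is, so a correct algorithm must query all of them.
\end{proof}

\subsection{The number of queries}

\begin{lemma}\label{lem:queries}
The algorithm makes at least $4n-O(\log n)$ queries on some matrix.
\end{lemma}

\begin{proof}
Use the cut $t=0$ and the following randomized adversary. A query in a dead row gets a high answer, and a query in a live row and a dead column gets a low answer. These queries kill nothing. Call the remaining queries \emph{duels}. In a duel, the adversary kills the line from the side (rows or columns) that has more live lines with probability $2/3$, and the other line with probability $1/3$. Ties between the sides are broken arbitrarily. The process ends as soon as one side has a single live line. By Lemma~\ref{lem:cross}, the algorithm cannot stop earlier.

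A line survives each of its duels with conditional probability at most $2/3$. Let $k=\ceil{\log_{3/2}(6n)}$. The probability that some line survives $k$ duels is at most $2n(2/3)^k\le1/3$.

Let $\Delta$ be the absolute difference between the numbers of live rows and live columns. If $\Delta\ge1$, a duel preserves $2^\Delta$ in expectation, since $\frac23\cdot\frac12+\frac13\cdot2=1$. If $\Delta=0$, a duel increases $2^\Delta$ by one. There are at most $2n-2$ duels, so the final value of $2^\Delta$ has expectation less than $2n$. By Markov's inequality, it is at least $6n$ with probability at most $1/3$.

Hence, for some outcome, no line survives $k$ duels and the process ends with $\Delta<\log(6n)$. Exactly $2n-2-\Delta$ duels have then taken place. Fewer than $2k$ of them lie in the cross formed by a live row and a live column. By Lemma~\ref{lem:cross}, the algorithm can be forced to make at least
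\[
(2n-2-\Delta-2k)+(2n-1)=4n-O(\log n)
\]
queries.
\end{proof}

\subsection{The trade-off}

In this subsection, assume that the algorithm always makes at most $4n+r$ queries, where $0\le r<n$, and let $L=\ceil{\sqrt n}$. Given a cut, call a query \emph{wasted} if it kills no line. We first show that the algorithm can afford few wasted queries for each cut.

\begin{lemma}\label{lem:waste}
Suppose that, at some moment, at least $L$ rows and at least $L$ columns are live for a cut $t$. Then at most $r+13L$ of the queries made so far are wasted for $t$.
\end{lemma}

\begin{proof}
Let $W$ be the number of wasted queries, and continue as follows. Give high answers until exactly $L$ rows are live. Then give low answers in these $L$ rows and high answers elsewhere, until exactly $L$ columns are live. By Lemma~\ref{lem:cross}, the algorithm does not stop in the meantime. By Lemma~\ref{lem:cut}(i), it has now made at least $W+2(n-L)$ queries.

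It has also made at most $5n$ queries. So some live row and some live column each contain at most $5n/L\le5L$ queried entries. Applying Lemma~\ref{lem:cross} to these two lines gives
\[
4n+r\ge W+2(n-L)+(2n-1)-10L\ge4n+W-13L.\qedhere
\]
\end{proof}

To avoid wasted queries for all cuts at once, the algorithm has to sort approximately.

\begin{lemma}\label{lem:sorting}
The algorithm makes at least $n\log\frac{n}{r+\sqrt n}-O(n)$ comparisons on some matrix.
\end{lemma}

\begin{proof}
For each permutation $\pi$ of $[n]$, run the algorithm against the following adversary. The first query in row $i$ is answered with $\pi(i)$. Every later query in that row is answered with a new value larger than $n$. Order the rows by the time of their second query, placing rows without a second query last, in order of index. Let $\sigma(i)$ be the rank of row $i$ in this order, and write
\[
P_k=\{i:\pi(i)\le k\},\qquad S_k=\{i:\sigma(i)\le k\}.
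\]

\paragraph{The two orders are close.}
We claim that $|S_k\setminus P_k|\le r+14L$ for all $k\in[n]$. Since $|S_k\setminus P_k|\le\min\{k,n-k\}$, we may assume that $L\le k\le n-L$. Consider the cut $t=k+\frac12$. At most $k$ answers are low, so at least $n-k\ge L$ columns are live at all times. A row of $P_k$ is live until its second query. By Lemma~\ref{lem:cross}, the algorithm therefore queries at least $k$ rows twice before it stops.

Consider the first moment at which exactly $k-L$ rows have been queried at least twice. These rows form the set $S_{k-L}$, and at least $L$ rows of $P_k$ are still live. A row outside $P_k$ is dead after its first query, and its second query has a high answer, so that query is wasted. Lemma~\ref{lem:waste} gives $|S_{k-L}\setminus P_k|\le r+13L$, and the claim follows.

Let $E=2r+28L$. Row $i$ belongs to exactly one of $S_k$ and $P_k$ for exactly $|\sigma(i)-\pi(i)|$ values of $k$. Hence
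\[
\sum_{i=1}^n|\sigma(i)-\pi(i)|=2\sum_{k=1}^n|S_k\setminus P_k|\le nE.
\]

\paragraph{The count.}
The number of vectors in $\mathbb Z^n$ whose absolute values sum to at most $nE$ is at most
\[
2^n\binom{nE+n}{n}\le\bigl(2e(E+1)\bigr)^n.
\]
So each $\sigma$ arises from at most this many permutations $\pi$. The outcomes of the comparisons determine the sequence of queries, and hence $\sigma$. As the answers are distinct, each comparison has at most two outcomes. If the algorithm always makes at most $c$ comparisons, then
\[
2^c\ge\frac{n!}{(2e(E+1))^n}\ge\left(\frac{n}{2e^2(E+1)}\right)^n.
\]
The lemma follows because $E+1=O(r+\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The bound on the number of queries is Lemma~\ref{lem:queries}. It also shows that the running time is $\Omega(n)$. Together with Lemma~\ref{lem:sorting} and the inequality
\[
\log\frac{2n}{r+1}\le2\log\frac{n}{r+\sqrt n}+O(1),
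\]
this gives the time bound. By Lemma~\ref{lem:reduction}, the same two lemmas apply to pseudo-saddlepoint algorithms, with a loss of $2n-1$ queries and $O(n)$ comparisons.
\end{proof}

\subsection{The number of rounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:parallel}]
By Lemma~\ref{lem:reduction}, it suffices to treat strict saddlepoints. Suppose the algorithm makes at most $Cn$ queries, where $C\ge1$, and let $D=\ceil{2C}$. Use the cut $t=0$. The adversary maintains a set $R$ of live rows, initially all rows. In a round with $q$ queries, it replaces $R$ by the $\floor{|R|/D}$ rows of $R$ that receive the fewest queries in this round. These rows receive at most $q/D$ queries. The adversary gives low answers in these rows and high answers elsewhere.

At most $Cn/D\le n/2$ answers are low in total, so some column remains live. The set $R$ is still nonempty after $\floor{\log_D n}$ rounds. By Lemma~\ref{lem:cross}, the algorithm needs more rounds than this.
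\end{proof}

\section{Concluding remarks}

The sequential algorithm does not depend on the matrix being square. For an $m\times n$ matrix and any fixed $\varepsilon>0$, the same argument finds a pseudo-saddlepoint in $O(m+n)$ time with at most $(1+\varepsilon)(m+n)$ queries.

Some questions remain open. Our bounds place the exact deterministic query complexity of the strict saddlepoint problem between $4n-O(\log n)$ and $4n-3$, and we have not determined the additive term. The work and the number of rounds in Theorem~\ref{thm:parallel} are optimal, but we make no such claim for the PRAM time. Finally, our lower bounds concern deterministic algorithms, and it would be interesting to know the best trade-off for randomized ones.

\end{document}
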